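\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{o_{\mathrm p}}
\newcommand{\Op}{O_{\mathrm p}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{The fluctuations of the root cluster for percolation\\ on arbitrary split trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Bernoulli bond percolation with parameter $p_n$ on a random split tree with $n$ balls. We prove that the proportion of vertices (or balls) in the root cluster has Luria--Delbr\"uck fluctuations, or semistable ones in the lattice case. This holds for every split tree with finite branch factor, conditionally on the tree, and in the whole range $1/n\ll 1-p_n\ll 1$. Berzunza, Cai and Holmgren treated $1-p_n=c/\ln n$, and their theorem for vertices requires a non-lattice split vector and an error bound for the expected number of vertices. We show that, in the non-lattice case, the conclusion of that theorem holds if and only if this expectation is $\alpha n+o(n/\ln n)$, and that it fails for some binary tries. Our results extend to infinite branch factors under a moment condition. In this class the fluctuations of the giant cluster are always of smaller order than $n/\sqrt{\ln n}$, and this bound is best possible.
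\end{abstract}

\section{Introduction}

Delete each edge of a large rooted tree of size $n$ independently with probability $1-p_n$, and consider the cluster of the root. For many trees of logarithmic height, Bertoin \cite{Be1} showed that this cluster contains a deterministic positive fraction of the tree when $1-p_n=c/\ln n$. The correction to this law of large numbers is not Gaussian. For random recursive trees it is given by a completely asymmetric Cauchy variable at scale $n/\ln n$; see Schweinsberg \cite{Sch} and Bertoin \cite{Be2}. Berzunza \cite{Ber} found the same behavior in $m$-ary increasing trees and preferential attachment trees. The first-order behavior of recursive trees for general $p_n\to1$ was studied by Baur \cite{Baur}.

The closest work to ours is that of Berzunza, Cai and Holmgren \cite{BCH} on the split trees of Devroye \cite{Dev}, a class that contains the usual search trees and tries. A split tree stores $n$ balls in a random number $N_n$ of vertices. For $1-p_n=c/\ln n$, Theorems 1 and 3 of \cite{BCH} describe the fluctuations of the number of balls in the root cluster. Theorem 2 of \cite{BCH} does so for the number of vertices, provided that the split vector is non-lattice and
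\begin{equation}\label{H}
\E[N_n]=\alpha n+O(n\ln^{-1-\varepsilon}n)\qquad\text{for some }\alpha,\varepsilon>0.
\end{equation}
Hypothesis (\ref{H}) also appears in the study of path lengths \cite{BrH}, cuttings \cite{Ho11,HL} and the next largest clusters \cite{BH}. It is not automatic: for tries, the error term depends on Diophantine properties of the split vector \cite{FRV}.

The purpose of this work is to remove both the assumptions on the tree and the restriction on $p_n$. The quantity that always obeys a limit theorem is the \emph{proportion} of the tree that lies in the root cluster. We also determine exactly when the \emph{number} of vertices behaves as in \cite{BCH}, and how large its fluctuations can be otherwise. We describe the model first and state the results in Section \ref{secmain}.

\subsection{Random split trees}\label{secmodel}

The parameters are a branch factor $2\le b\le\infty$, a random probability vector $\mathcal V=(V_i)_{i=1}^b$, and integers $s\ge1$, $0\le s_0\le s$ and $s_1\ge0$ with $bs_1\le s+1-s_0$. If $b=\infty$, then $s_1=0$ and $bs_1$ is read as $0$. Each vertex $v$ of the infinite $b$-ary tree carries an independent copy $\mathcal V_v$ of $\mathcal V$ and receives a number $n_v$ of balls. The root $\emptyset$ receives $n$. If $n_v\le s$, then $v$ keeps all its balls. Otherwise it keeps $s_0$, and its children receive
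\[
(s_1,s_1,\dots)+\mathrm{Mult}(n_v-s_0-bs_1,\mathcal V_v).
\]
The split tree $T_n$ consists of the vertices with $n_v>0$, together with these numbers. We write $|v|$ for the depth of $v$, $\bar v$ for its parent, and $n_1,n_2,\dots$ for the numbers received by the children of the root. Given these numbers, the corresponding sub-trees are independent split trees. A \emph{trie} is a split tree with $s=1$ and $s_0=s_1=0$.

One can also obtain $T_{n+1}$ from $T_n$ by inserting a ball \cite{Dev}. The ball descends according to the split vectors until it meets a vertex $u$ with $n_u\le s$. The sub-tree at $u$ is then replaced by an independent copy of $T_{n_u+1}$.

\begin{condition}\label{C1}
We have $\P(\max_iV_i<1)>0$, and $\E\sum_iV_i^{1-\delta}<\infty$ for some $\delta\in(0,1/2]$.
\end{condition}

We assume Condition \ref{C1} throughout. For $b<\infty$ it only excludes split vectors that never split. For $b=\infty$ it covers random recursive trees and linear preferential attachment trees, which are split trees by Janson \cite{Ja19}.

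We treat vertices and balls together. From now on, \emph{size} means either the number of vertices or the number of balls, and $N_n$ is the size of $T_n$. Thus $N_n=\sum_{v\in T_n}w(n_v)$, where $w\equiv1$ for vertices, while for balls $w(k)=k$ if $k\le s$ and $w(k)=s_0$ if $k>s$. The path length is $\Upsilon_n=\sum_{v\in T_n}|v|w(n_v)$. A superscript $(v)$ indicates that a functional is evaluated on the sub-tree rooted at $v$, so that $N^{(v)}$ is the size of this sub-tree.

As in \cite{Ho12,BrH}, we use renewal theory. Let $X\ge0$ have the law $F$ given by
\[
\E[h(X)]=\E\sum_iV_ih(-\ln V_i),\qquad\text{and put}\qquad\mu\coloneqq\E[X],\quad\sigma^2\coloneqq\Var(X).
\]
Condition \ref{C1} says that $\mu>0$ and $\E[e^{\delta X}]<\infty$. Let $d$ be the largest positive number such that $X\in d\Z$ almost surely, with $d=0$ if there is none (the non-lattice case). Let $U=\sum_{k\ge0}F^{*k}$.

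We recall three classical facts. A function $z$ on $\R$ is directly Riemann integrable if it is a.e.\ continuous and $\sum_{j\in\Z}\sup_{[j,j+1)}|z|<\infty$. For such $z$, the key renewal theorem \cite[Section XI.1]{Fe} states that, as $t\to\infty$,
\begin{equation}\label{KRT}
U*z(t)-\pi_z(t)\to0,\qquad\text{where}\quad
\pi_z(t)\coloneqq\begin{cases}\mu^{-1}\int_\R z(u)\,\dd u&\text{if }d=0,\\ d\mu^{-1}\sum_{k\in\Z}z(t+kd)&\text{if }d>0.\end{cases}
\end{equation}
Note that $\pi_z(t-X)=\pi_z(t)$ almost surely. If $d=0$, then by \cite[Section XI.3]{Fe},
\begin{equation}\label{U2}
U([0,t])=\frac t\mu+\frac{\sigma^2+\mu^2}{2\mu^2}+o(1).
\end{equation}
If $d>0$, then $U(\{kd\})\to d/\mu$ exponentially fast, by Kendall's theorem \cite[Theorem 15.1.1]{MT}.

\subsection{Main results}\label{secmain}

We begin with the size of the tree.

\begin{proposition}\label{P1}
There is a bounded function $\alpha\ge1/s$, constant if $d=0$ and $d$-periodic otherwise, such that
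\[
\E[N_n]=\alpha(\ln n)\,n+o(n)\qquad\text{and}\qquad\Var(N_n)=o(n^2/\ln n).
\]
\end{proposition}

For $b<\infty$, the estimate of the mean and the weaker bound $\Var(N_n)=o(n^2)$ are due to Holmgren \cite{Ho12} and to Holmgren, Ischebeck and Janson \cite{HIJ}.

Now perform percolation on $T_n$ with parameter $p=1-q$, where $q=q_n$ satisfies
\begin{equation}\label{regime}
q\to0\qquad\text{and}\qquad nq\to\infty.
\end{equation}
Let $G_n$ be the size of the root cluster. Define the deterministic quantities
\[
\lambda_n\coloneqq\frac{\E[G_n]}{\E[N_n]},\qquad
\ell_n\coloneqq\frac1{\E[N_n]}\E\sum_{v\in T_n\setminus\{\emptyset\}}N^{(v)}\Big(1-\frac{qn}{n_v}\Big)^+,\qquad
\ell(q)\coloneqq\sum_{k\ge1}\int(1-qe^u)^+F^{*k}(\dd u).
\]
If $d=0$, then (\ref{KRT}) and (\ref{U2}) give
\begin{equation}\label{ellq}
\ell(q)=\frac{\ln(1/q)-1}{\mu}+\frac{\sigma^2-\mu^2}{2\mu^2}+o(1).
\end{equation}
Let $\gamma$ be Euler's constant and let $Z$ have the continuous Luria--Delbr\"uck law, that is, $\E[e^{\ii\xi Z}]=\exp(-\frac\pi2|\xi|-\ii\xi\ln|\xi|)$. For $d>0$ and $\varrho\in[0,1]$, let $Z_\varrho$ be the semistable variable with
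\[
\E[e^{\ii\xi Z_\varrho}]=\exp\Big(\frac d\mu\sum_{x\in\exp(d(\varrho+\Z))}\frac{e^{\ii\xi x}-1-\ii\xi\min(x,1)}{x}\Big).
\]

\begin{theorem}\label{T1}
Consider any split tree satisfying Condition \ref{C1}, with either notion of size, in the regime (\ref{regime}). If $d>0$, let $n\to\infty$ in such a way that the fractional part of $d^{-1}\ln(1/q)$ tends to $\varrho$. Then
\[
\frac1q\Big(\frac{G_n}{\lambda_nN_n}-1\Big)-\ell_n\xrightarrow{d}
\begin{cases}-\mu^{-1}(Z-\ln\mu-\gamma)&\text{if }d=0,\\-Z_\varrho&\text{if }d>0.\end{cases}
\]
The convergence also holds conditionally on $T_n$, in the sense that the conditional characteristic functions converge in probability. Moreover, $\ell_n=\ell(q)+o(1)$ whenever $\ln(1/q)=O(\sqrt{\ln n})$.
\end{theorem}

\begin{remark}
The range (\ref{regime}) is optimal. If $nq$ stays bounded, then with probability bounded away from zero no edge is deleted, whereas the limits have no atoms. If $q$ stays away from zero, then $q^{-1}(G_n/(\lambda_nN_n)-1)$ is tight and bounded below, whereas the limits are unbounded below.
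\end{remark}

The normalization becomes explicit under a condition weaker than (\ref{H}). It is always satisfied when the size is the number of balls.

\begin{condition}\label{C2}
Either $d>0$, or $d=0$ and $\E[N_n]=\alpha n+O(n\ln^{-1/2-\varepsilon}n)$ for some $\varepsilon>0$.
\end{condition}

For small $q$, let $\chi=\chi(q)\ge0$ be the solution of $p\,\E[e^{\chi X}]=1$. A Taylor expansion gives
\begin{equation}\label{chi}
\chi=\frac q\mu+\frac{\mu^2-\sigma^2}{2\mu^3}q^2+O(q^3).
\end{equation}

\begin{theorem}\label{T2}
Suppose that Condition \ref{C2} holds. There is a bounded function $\varpi$, constant if $d=0$ and $d$-periodic otherwise, such that $\E[\Upsilon_n]/\E[N_n]=\mu^{-1}\ln n+\varpi(\ln n)+o(1)$. Theorem \ref{T1} remains true with $\lambda_n$ replaced by $n^{-\chi}$ and the centering $\ell_n$ replaced by $\ell(q)-\varpi(\ln n)$. In particular, if $d=0$, then in the regime (\ref{regime}),
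\[
\frac\mu q\Big(n^{\chi}\frac{G_n}{N_n}-1\Big)-\ln\frac\mu q\xrightarrow{d}-\Big(Z+\mu\varpi+\frac{\mu^2-\sigma^2}{2\mu}-\gamma+1\Big).
\]
\end{theorem}

For balls and $q=c/\ln n$, the last display is \cite[Theorem 1]{BCH}. We turn to \cite[Theorem 2]{BCH}. In the next two theorems the size is the number of vertices and $q=c/\ln n$ with $c>0$ fixed. For $d=0$ we put
\[
\Delta_n\coloneqq\Big(\frac{G_n}n-\alpha e^{-c/\mu}\Big)\ln n-\frac{c\alpha}\mu e^{-c/\mu}\ln\ln n.
\]

\begin{theorem}\label{T3}
We always have $G_n-\E[G_n]=\op(n/\sqrt{\ln n})$. If $d=0$, then:
\begin{itemize}
\item[(i)] $(\Delta_n)$ is tight if and only if $\E[N_n]=\alpha n+O(n/\ln n)$.
\item[(ii)] $(\Delta_n)$ converges in distribution if and only if $\E[N_n]=\alpha n+o(n/\ln n)$. The limit is then
\[
-\frac{c\alpha}\mu e^{-c/\mu}\Big(Z+\ln\frac c\mu+\mu\varpi+\frac{(\mu^2-\sigma^2)(c+\mu)}{2\mu^2}-\gamma+1\Big).
\]
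\end{itemize}
\end{theorem}

The constant $\zeta$ of \cite{BCH} equals $\alpha\varpi$. Our last result shows that (\ref{H}) cannot simply be dropped from \cite[Theorem 2]{BCH}, and that the scale $n/\sqrt{\ln n}$ is optimal.

\begin{theorem}\label{T4}
\begin{itemize}
\item[(i)] For a residual set of $x\in(0,1)$, the binary trie with split vector $(x,1-x)$ is non-lattice and $(\Delta_n)$ is not tight.
\item[(ii)] Let $0<\epsilon_n=o(1/\sqrt{\ln n})$. There is a non-lattice trie with $b=\infty$, satisfying Condition \ref{C1}, such that $(G_n-c_n)/(n\epsilon_n)$ is not tight for any deterministic sequence $(c_n)$.
\end{itemize}
\end{theorem}

\begin{remark}
By (ii), one cannot in general replace $N_n$ by a deterministic sequence in Theorem \ref{T1}, even when $q=c/\ln n$. For this $q$, the bounds (\ref{var1}) and (\ref{var2}) below show that $\E[N_n]$ can be used if $\mathcal V$ is deterministic or if Condition \ref{C2} holds. Our construction in (ii) needs $b=\infty$. We do not know whether the replacement is always possible for $q=c/\ln n$ and $b<\infty$.
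\end{remark}

The proofs in \cite{BCH} follow Janson \cite{Ja04} and Holmgren \cite{Ho11}. They cut the tree at a depth of order $\ln\ln n$, expand the mean cluster size of each sub-tree, and arrive at a triangular array. The expansion is where (\ref{H}) enters. We keep the idea of approximating $G_n$ by a linear function of the edge variables, but we do not expand any mean. The function $f(t)\approx e^{-t}\E[N_{e^t}]$ may converge arbitrarily slowly, yet $f(t-X)-f(t)$ is always $o(t^{-1/2})$ in $L^2$. We derive this from Hoeffding's projection \cite{Hoe}, in a quantitative form of the classical exchangeability proof of the Choquet--Deny theorem. Two applications of this estimate control the increments of the ratio $\lambda_n$ to order $o(q)$. A contraction argument in the spirit of R\"osler \cite{Ro} then shows that the randomness of the tree cancels.

The rest of the paper is organized as follows. Section \ref{secP1} sets up the tools and proves Proposition \ref{P1}. Theorem \ref{T1} is proved in Section \ref{secT1}, Theorems \ref{T2} and \ref{T3} in Section \ref{secT23}, and Theorem \ref{T4} in Section \ref{secT4}. The proofs of two auxiliary lemmas, on sub-tree sizes and on the renewal equation, are given in the appendices.

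\section{Proof of Proposition \ref{P1}}\label{secP1}

The positive constants $C$ and $\kappa$ may change from line to line, and they never depend on $n$ or $q$. We assume that $q\le q_0$, where $q_0\le1/2$ is a small constant chosen so that, in particular, $\chi\le\delta/4$. Sums over $v$ run over $T_n$. Terms that are undefined because $n_i=0$ or $V_i=0$ are read as zero.

For a Lipschitz function $\varphi:[0,\infty)\to\mathbb C$, put
\[
M_n\coloneqq\E[G_n\mid T_n]=\sum_vp^{|v|}w(n_v)\qquad\text{and}\qquad K_n\coloneqq\sum_vN^{(v)}\varphi(\ln n_v).
\]
For $n\ge1$ we have
\begin{equation}\label{rec}
N_n=w(n)+\sum_iN^{(i)},\qquad M_n=w(n)+p\sum_iM^{(i)},\qquad K_n=\varphi(\ln n)N_n+\sum_iK^{(i)}.
\end{equation}
Let $\bar N$, $\bar M$, $\bar K$ and $\bar\Upsilon$ be the expectations of these functionals and of $\Upsilon_n$ as functions of $n$. We set them equal to $0$ at $0$ and interpolate linearly. The following estimates are proved in Appendix \ref{appA}.

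\begin{lemma}\label{Ltree}
There is $\rho<1$ such that the following hold for all $n\ge1$.
\begin{itemize}
\item[(i)] $\E\sum_{|v|=k}n_v^a\le\rho^kn^a$ for $a\ge3/2$ and $k\ge0$.
\item[(ii)] $\E\sum_i|n_i-nV_i|\le Cn^{1-\delta}$. If $x\in[n,n+1)$ and $x_i\coloneqq xV_i\one_{\{xV_i\ge1\}}$, then also $\E\sum_i|n_i-x_i|\le Cn^{1-\delta}$.
\item[(iii)] $N_n\ge n/s$ and $\|N_n\|_2\le Cn$. On $[0,n]$, the functions $\bar N$ and $\bar M$ are Lipschitz with constant $C$, and $\bar N-\bar M$ is Lipschitz with constant $Cq\ln(n+1)$. If $|\varphi|,|\varphi'|\le B$ on $[0,\ln n]$, then $\bar K$ is Lipschitz on $[0,n]$ with constant $CB\ln^2(n+1)$.
\end{itemize}
\end{lemma}

Introduce the probability measure $F_q(\dd x)\coloneqq pe^{\chi x}F(\dd x)$ and its renewal measure $U_q$, so that $F_0=F$ and $U_0=U$. Write $pe^{\chi x}=1+qL_q(x)$. By (\ref{chi}),
\begin{equation}\label{Lq}
\E[L_q(X)]=0,\qquad|L_q(X)|\le C(1+X)e^{\delta X/4}\in L^2,\qquad\lim_{q\to0}L_q(X)=\frac X\mu-1.
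\end{equation}
For a Borel function $h$ on $\R$, define
\[
\nabla h(t)\coloneqq\|h(t-X)-h(t)\|_2.
\]
The next lemma, proved in Appendix \ref{appB}, requires no smoothness or arithmetic property of $F$.

\begin{lemma}\label{Lren}
Let $0\le q\le q_0$.
\begin{itemize}
\item[(i)] If $h$ is bounded and $z=h-F_q*h$, then for $t\ge1$,
\[
\nabla h(t)\le Ct^{-1/2}\sup_{[t/2,t]}|h|+Ct\sup_{[t/2,t]}|z|+Ce^{-\kappa t}\sup_\R|h|.
\]
\item[(ii)] Let $h$ be locally bounded and vanish on $(-\infty,0)$. Put $z=h-F_q*h$ and $z_j=\sup_{[j,j+1)}|z|$. Then $h=U_q*z$, and
\[
|h(t)|\le C\sum_{0\le j\le t}z_j,\qquad\nabla h(t)\le C\sum_{0\le j\le t}\frac{z_j}{\sqrt{1+t-j}}.
\]
\item[(iii)] If $z$ is directly Riemann integrable and vanishes on $(-\infty,0)$, then $U_q*z\to U*z$ uniformly on $\R$ as $q\to0$.
\end{itemize}
\end{lemma}

We apply it to the functions
\[
f(t)\coloneqq e^{-t}\bar N(e^t)\one_{\{t\ge0\}},\qquad f_q(t)\coloneqq e^{-(1-\chi)t}\bar M(e^t)\one_{\{t\ge0\}},\qquad g\coloneqq f-F*f,\qquad g_q\coloneqq f_q-F_q*f_q.
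\]
Note that $f_0=f$. By Lemma \ref{Ltree} (iii), on $[0,\infty)$ the function $f$ is Lipschitz and $1/s\le f\le C$.

\begin{lemma}\label{Lg}
For $t\ge0$ we have $|g_q(t)|\le Ce^{-\kappa t}$, $|g_q(t)-g(t)|\le Cqe^{-\kappa t}$ and $1/(2s)\le f_q(t)\le C$. The function $g$ is directly Riemann integrable.
\end{lemma}

\begin{proof}
Let $x=e^t$ and $n=\lfloor x\rfloor$. By the definition of $F_q$, we have $F_q*f_q(t)=x^{\chi-1}p\,\E\sum_i\bar M(x_i)$. Hence (\ref{rec}) gives
\[
x^{1-\chi}g_q(t)=w(n)+\bar M(x)-\bar M(n)+p\,\E\sum_i\big(\bar M(n_i)-\bar M(x_i)\big).
\]
By Lemma \ref{Ltree}, the right-hand side is $O(x^{1-\delta})$, and it differs from its value at $q=0$ by $O(q(1+t)x^{1-\delta})$. Since $x^\chi-1\le Cqtx^{\delta/4}$, the first two bounds follow. The function $g$ is continuous except at $0$ and at the atoms of $F$, so it is directly Riemann integrable. Finally, $f_q=U_q*g+U_q*(g_q-g)\to f$ uniformly as $q\to0$, by Lemma \ref{Lren} (ii) and (iii). This gives the bounds on $f_q$ if $q_0$ is small.
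\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Set
\[
\alpha\coloneqq\pi_g,\qquad r\coloneqq f-\alpha,\qquad r^*(t)\coloneqq\sup_{u\ge t}|r(u)|.
\]
Since $f=U*g$, (\ref{KRT}) shows that $r^*(t)\to0$. This is the claim on the mean. As $\alpha(t-X)=\alpha(t)$, we have $r-F*r=g$ and $\nabla r=\nabla f$. Lemma \ref{Lren} (i) therefore yields
\begin{equation}\label{gradf}
\nabla f(t)\le Ct^{-1/2}r^*(t/2)+Ce^{-\kappa t},\qquad t\ge1.
\end{equation}

By (\ref{rec}), $\Var(N_n)=\E\sum_i\Var(N^{(i)}\mid n_i)+\Var(\sum_i\bar N(n_i))$. Take $x=n$ in Lemma \ref{Ltree} (ii). Since $\sum_i|n_i-x_i|\le2n$, the second moment of $\sum_i(\bar N(n_i)-\bar N(x_i))$ is $O(n^{2-\delta})$. Thus
\[
\Var\Big(\sum_i\bar N(n_i)\Big)\le Cn^2\tau(n),\qquad\text{where}\quad\tau(n)\coloneqq\Var\Big(\sum_iV_if(\ln(nV_i))\Big)+n^{-\delta}.
\]
Iterating and using Lemma \ref{Ltree} (i), we obtain
\begin{equation}\label{var1}
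\Var(N_n)\le C\,\E\sum_vn_v^2\tau(n_v)\le Cn^2\max_{k\le n}(k/n)^{1/2}\tau(k).
\end{equation}
Jensen's inequality gives $\tau(k)\le\nabla f(\ln k)^2+k^{-\delta}$. We treat $k\le\sqrt n$ and $k>\sqrt n$ separately and use (\ref{gradf}). For $t=\ln n\ge2$, this gives
\begin{equation}\label{var2}
\Var(N_n)\le Cn^2\big(t^{-1}r^*(t/4)^2+e^{-\kappa t}\big),
\end{equation}
which is $o(n^2/\ln n)$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{secT1}

The starting point is the study of the ratios
\[
\lambda(x)\coloneqq\bar M(x)/\bar N(x)\qquad\text{and}\qquad D(x)=D_\varphi(x)\coloneqq\bar K(x)/\bar N(x),\qquad x>0,
\]
in Lemmas \ref{LR} and \ref{Lbeta}. Note that $\lambda(n)=\lambda_n$. Lemma \ref{LQ} shows that the fluctuations of $M_n/N_n$ and $K_n/N_n$ cancel, and Lemma \ref{Llin} approximates $G_n$ by a linear function of the edge variables. We then compute the conditional characteristic function.

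Fix $A>0$. We call $\varphi$ a \emph{step} of level $y\ge0$ and height $a\in\mathbb C$ if
\[
|\varphi(u)|+|\varphi'(u)|\le A\min(1,e^{u-y})\ \text{ for a.e.\ }u\ge0,\qquad|\varphi(u)-a|\le Ae^{y-u}\ \text{ for }u\ge y.
\]
Constants may depend on $A$, but not otherwise on the step. Extend $\varphi$ by zero to $(-\infty,0)$, and define
\[
h(t)\coloneqq e^{-t}\bar K(e^t)\one_{\{t\ge0\}},\qquad\Phi\coloneqq U*\varphi,\qquad R_q\coloneqq\frac{f_q-f}q,\qquad R_\varphi\coloneqq h-\Phi f.
\]
For $t\ge0$ we then have
\begin{equation}\label{ratios}
\lambda(e^t)=e^{-\chi t}\frac{f_q(t)}{f(t)}=e^{-\chi t}\Big(1+q\frac{R_q(t)}{f(t)}\Big),\qquad D(e^t)=\Phi(t)+\frac{R_\varphi(t)}{f(t)}.
\end{equation}
In particular, $n^\chi\lambda_n$ is bounded away from $0$ and $\infty$.

We record two facts about steps. First, with $x=e^t\ge1$ and $n=\lfloor x\rfloor$, (\ref{rec}) gives
\[
x\,(h-F*h)(t)=\varphi(\ln n)\bar N(n)+\bar K(x)-\bar K(n)+\E\sum_i\big(\bar K(n_i)-\bar K(x_i)\big).
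\]
Apply Lemma \ref{Ltree} with $B=C\min(1,e^{t-y})$. The right-hand side is $\varphi(t)\bar N(x)+O(B(1+t)^2x^{1-\delta})$. Hence
\begin{equation}\label{heq}
h-F*h=\varphi f+e_\varphi,\qquad|e_\varphi(t)|\le Ce^{-\kappa\max(t,y)}\one_{\{t\ge0\}},\qquad|U*e_\varphi|\le Ce^{-\kappa y},
\end{equation}
where the last bound comes from Lemma \ref{Lren} (ii).

Second, the function $\Phi_1(t)\coloneqq\Phi(t)-a\mu^{-1}(t-y)^+$ satisfies
\[
(\Phi_1-F*\Phi_1)(t)=\varphi(t)-a\mu^{-1}\E[\min(X,(t-y)^+)]=O(e^{-\delta|t-y|}).
\]
By Lemma \ref{Lren} (ii), $\Phi_1$ is bounded and $\nabla\Phi_1(t)\to0$ as $t-y\to\infty$. Therefore, for $t\ge0$,
\begin{equation}\label{Phi}
|\Phi(t)|\le C(1+t),\qquad\nabla\Phi(t)\le C,\qquad\Phi(t-X)-\Phi(t)\xrightarrow{L^2}-\frac{aX}\mu\quad\text{as }t-y\to\infty.
\end{equation}

Put
\[
\omega_j\coloneqq(1+j)^{-1/2}r^*(j/2)+(1+j)^{-2}=o(j^{-1/2}).
\]
By (\ref{gradf}), $\nabla f(t)+e^{-\kappa t}\le C\omega_{\lfloor t\rfloor}$ for $t\ge0$.

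\begin{lemma}\label{LR}
For $t\ge0$, both $|(R_q-F_q*R_q)(t)|$ and $|(R_\varphi-F*R_\varphi)(t)|$ are at most $C\omega_{\lfloor t\rfloor}$. If $R$ is $R_q$ or $R_\varphi$, then $|R(t)|\le C\sum_{j\le t}\omega_j$. Moreover, the quantity
\[
\Big\|\Big(\frac Rf(t-X)-\frac Rf(t)\Big)\one_{\{X\le t\}}\Big\|_2
\]
is bounded and tends to $0$ as $t\to\infty$, uniformly in $q$ and in the step $\varphi$.
\end{lemma}

\begin{proof}
Since $\E[L_q(X)]=0$,
\[
(R_q-F_q*R_q)(t)=\frac{g_q(t)-g(t)}q+\E\big[L_q(X)(f(t-X)-f(t))\big].
\]
Since $\Phi=\varphi+F*\Phi$, (\ref{heq}) gives
\begin{equation}\label{Rphi}
(R_\varphi-F*R_\varphi)(t)=e_\varphi(t)-\Phi(t)g(t)+\E\big[(\Phi(t-X)-\Phi(t))(f(t-X)-f(t))\big].
\end{equation}
The first claim follows from the Cauchy--Schwarz inequality, Lemma \ref{Lg}, (\ref{Lq}) and (\ref{Phi}). Lemma \ref{Lren} (ii) now gives
\[
|R(t)|\le C\sum_{j\le t}\omega_j=o(\sqrt t),\qquad\nabla R(t)\le C\sum_{j\le t}\frac{\omega_j}{\sqrt{1+t-j}}=o(1),
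\]
because $\sum_{0\le j\le t}((1+j)(1+t-j))^{-1/2}$ is bounded. The norm in the statement is at most $s\nabla R(t)+s^2|R(t)|\nabla f(t)$, and $\nabla f(t)=o(t^{-1/2})$.
\end{proof}

In the next two lemmas, $n$, $q$ and the step $\varphi$ vary freely. We write $o_*(1)$ for a bounded quantity that tends to $0$ whenever $q\to0$ and $\ln n-y\to\infty$. For $0<x\le n$, let
\[
\beta(x)\coloneqq\frac1q\Big(\frac{p\lambda(x)}{\lambda(n)}-1\Big),\qquad\beta^*(x)\coloneqq\varphi(\ln n)+D(x)-D(n)+a\beta(x).
\]

\begin{lemma}\label{Lbeta}
We have $\E\sum_in_i|\beta(n_i)|^2\le Cn$ and $\E\sum_in_i|\beta^*(n_i)|^2=n\,o_*(1)$.
\end{lemma}

\begin{proof}
Let $t=\ln n$. If $P$ is $B$-Lipschitz on $[0,n]$ and $P(0)=0$, then $|P/\bar N|+x|(P/\bar N)'|\le CB$ on $(0,n]$. We apply this to $\bar N-\bar M$ and to $\bar K$, and recall that $\lambda(n)\ge n^{-\chi}/C$. It follows that $|\beta|+x|\beta'|\le\Lambda$ with $\Lambda=Cn^\chi\ln^2(n+1)$, and the same holds for $\beta^*$. Hence $x|\beta(x)|^2$ is $\Lambda^2$-Lipschitz on $[0,n]$. By Lemma \ref{Ltree} (ii) and the bound $\P(X>t)\le Cn^{-\delta}$,
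\[
\E\sum_i\frac{n_i}n|\beta(n_i)|^2=\E\big[|\beta(ne^{-X})|^2\one_{\{X\le t\}}\big]+O(\Lambda^2n^{-\delta}),
\]
and likewise for $\beta^*$. The error term is $O(n^{-\kappa})$.

On $\{X\le t\}$, (\ref{ratios}) gives
\[
\beta(ne^{-X})=L_q(X)(1+q\Theta)+\Theta,\qquad\text{where}\quad\Theta=\frac{f(t)}{f_q(t)}\Big(\frac{R_q}f(t-X)-\frac{R_q}f(t)\Big).
\]
Here $1+q\Theta$ is a quotient of two values of $f_q/f$, so it is bounded. By Lemma \ref{LR}, (\ref{Lq}) and dominated convergence, $\beta(ne^{-X})$ equals $X/\mu-1$ on $\{X\le t\}$, up to an error with $L^2$ norm $o_*(1)$. In the same sense, (\ref{ratios}), (\ref{Phi}) and Lemma \ref{LR} show that $\varphi(t)+D(ne^{-X})-D(n)$ equals $a(1-X/\mu)$. These two main terms cancel in $\beta^*$.
\end{proof}

Define the centered random variables
\[
Y_n\coloneqq\frac1q\Big(\frac{M_n}{\lambda_n}-N_n\Big)\qquad\text{and}\qquad Q_n\coloneqq K_n-D(n)N_n+aY_n.
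\]

\begin{lemma}\label{LQ}
We have $\|Y_n\|_2\le Cn$ and $\|Q_n\|_2=n\,o_*(1)$.
\end{lemma}

\begin{proof}
Substituting $M^{(i)}=\lambda(n_i)(N^{(i)}+qY^{(i)})$ in (\ref{rec}), we find
\begin{align*}
Y_n&=\sum_iY^{(i)}+\sum_i\beta(n_i)N^{(i)}+q\sum_i\beta(n_i)Y^{(i)}+O(\sqrt n),\\
Q_n&=\sum_iQ^{(i)}+\sum_i\beta^*(n_i)N^{(i)}+aq\sum_i\beta(n_i)Y^{(i)}+O(\sqrt n).
\end{align*}
The remainders are deterministic. They consist of $w(n)(1-\lambda_n)/(q\lambda_n)$ and $w(n)(\varphi(\ln n)-D(n))$, which are $O(n^\chi\ln^2(n+1))$ by Lemma \ref{Ltree} (iii). By the Cauchy--Schwarz inequality,
\[
\E\Big|\sum_i\beta(n_i)N^{(i)}\Big|^2\le\E\Big[\sum_in_i|\beta(n_i)|^2\sum_i\frac{(N^{(i)})^2}{n_i}\Big]\le Cn\,\E\sum_in_i|\beta(n_i)|^2,
\]
and likewise for $\beta^*$. Given $(n_i)$, the variables $Y^{(i)}$ are independent and centered. Let $B_n=\max_{k\le n}\|Y_k\|_2/k$, which is finite. Lemmas \ref{Ltree} (i) and \ref{Lbeta} give $B_n\le(\sqrt\rho+Cq)B_n+C$. Thus $B_n\le C$ if $q_0$ is small.

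The second recursion now yields
\[
\|Q_n\|_2\le\Big(\E\sum_i|Q^{(i)}|^2\Big)^{1/2}+n\,o_*(1).
\]
As before, this implies $\|Q_n\|_2\le Cn$. Let $B$ be the upper limit of $\|Q_n\|_2/n$ as $q\to0$ and $\ln n-y\to\infty$, taken over all steps. Fix $\eta>0$. The children with $n_i\le\eta n$ contribute at most $C\eta n^2$ to $\E\sum_i|Q^{(i)}|^2$. For the other children, $\ln n_i-y\to\infty$ uniformly. Hence $B^2\le\rho B^2+C\eta$ for every $\eta>0$, and so $B=0$.
\end{proof}

For $v\ne\emptyset$, let $\varepsilon_v$ be the indicator that the edge between $v$ and $\bar v$ is deleted.

\begin{lemma}\label{Llin}
We have
\[
\E\Big|G_n-M_n+\lambda_n\sum_{v\ne\emptyset}(\varepsilon_v-q)N^{(v)}\Big|\le Cq^{4/3}\bar M(n).
\]
\end{lemma}

\begin{proof}
Let $I_v$ be the indicator that $v$ lies in the root cluster. Then $I_v=I_{\bar v}(1-\varepsilon_v)$ and $G_n=\sum_vI_vw(n_v)$. Expressing $w(n_v)$ through the recursion for $M$ gives $G_n-M_n=-\sum_{v\ne\emptyset}I_{\bar v}(\varepsilon_v-q)M^{(v)}$. So we have to bound
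\begin{equation}\label{errsum}
\sum_{v\ne\emptyset}(\varepsilon_v-q)\big(I_{\bar v}M^{(v)}-\lambda_nN^{(v)}\big).
\end{equation}
We split this sum at depth $m=\lfloor q^{-1/3}\rfloor$.

Given $T_n$, the terms of (\ref{errsum}) are orthogonal. Lemma \ref{LQ} gives $\|M_k\|_2\le C\lambda(k)k\le Ck^{1-\chi}$. By Lemma \ref{Ltree} (i), the part with $|v|>m$ has second moment at most $Cq\rho^mn^{2-2\chi}\le Cq^{8/3}\bar M(n)^2$.

Now let $|v|=j\le m$, and write
\[
I_{\bar v}M^{(v)}-\lambda_nN^{(v)}=(I_{\bar v}-p^j)M^{(v)}+p^jq\lambda(n_v)Y^{(v)}+\big(p^j\lambda(n_v)-\lambda_n\big)N^{(v)}.
\]
We sum the absolute values over $|v|=j$ and take expectations. We use that $p^k\,\E\sum_{|v|=k}\bar M(n_v)\le\bar M(n)$ for all $k$, and that $p^{-m}\le C$. The first term contributes at most $Cjq\bar M(n)$, since $\E|I_{\bar v}-p^j|\le2jq$. The second contributes at most $Cq\bar M(n)$, by Lemma \ref{LQ}. Telescoping along the path to $v$ bounds the contribution of the third by
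\[
\E\sum_{1\le|u|\le j}p^{|u|-1}|p\lambda(n_u)-\lambda(n_{\bar u})|N^{(u)}\le Cq\,\E\sum_{|u|<j}p^{|u|}\lambda(n_u)n_u\le Cjq\bar M(n),
\]
where we applied Lemma \ref{Lbeta} at each parent. As $\E|\varepsilon_v-q|\le2q$, the part of (\ref{errsum}) with $|v|\le m$ has $L^1$ norm at most $Cq^2m^2\bar M(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $t=\ln n$ and $y=\ln(qn)$. By (\ref{regime}), both $y$ and $t-y$ tend to infinity.

\emph{The centering.} The function $\varphi_0(u)=(1-e^{y-u})^+$ is a step of level $y$ and height $1$. We have $D_{\varphi_0}(n)=\ell_n+1-q$ and $U*\varphi_0(t)=\ell(q)+1-q$. Since $U*\varphi_0$ vanishes on $(-\infty,y]$, the right-hand side of (\ref{Rphi}) reduces to $e_{\varphi_0}$ there. Hence (\ref{ratios}), (\ref{heq}) and Lemmas \ref{LR} and \ref{Lren} (ii) give
\begin{equation}\label{ellapprox}
|\ell_n-\ell(q)|\le C\sum_{y-1\le j\le t}\omega_j+o(1).
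\end{equation}
This tends to $0$ if $t-y=O(\sqrt t)$, which proves the last claim of the theorem.

\emph{The conditional characteristic function.} Let $W_n=\ell_n-q^{-1}(G_n/(\lambda_nN_n)-1)$ and $x_v=N^{(v)}/(qN_n)$. Since $N_n\ge n/s$, Lemma \ref{Llin} gives
\[
W_n=\sum_{v\ne\emptyset}(\varepsilon_v-q)x_v-\frac{Y_n}{N_n}+\ell_n+\op(1).
\]
Fix $\xi\in\R$, on which constants may now depend, and put $\psi(x)=(e^{\ii\xi x}-1-\ii\xi x)/x$. Then
\begin{equation}\label{psi}
|\psi(x)|+x|\psi'(x)|\le C\min(1,x)\qquad\text{and}\qquad|\psi(x)+\ii\xi|\le2/x.
\end{equation}
The conditional characteristic function of $(\varepsilon_v-q)x_v$ is $(1+q(e^{\ii\xi x_v}-1))e^{-\ii\xi qx_v}$. It differs from $\exp(qx_v\psi(x_v))$ by at most $Cq^2\min(1,x_v^2)\le Cq^2x_v^{3/2}$, and both numbers have modulus at most $1$. By Lemma \ref{Ltree}, $\E\sum_vq^2x_v^{3/2}\le C\sqrt q$. Since $\psi(x_\emptyset)\to-\ii\xi$, we conclude that
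\begin{equation}\label{cf}
\E[e^{\ii\xi W_n}\mid T_n]=\exp\Big(\frac1{N_n}\sum_vN^{(v)}\psi(x_v)-\ii\xi\frac{Y_n}{N_n}+\ii\xi(\ell_n+1)\Big)+\op(1).
\end{equation}

\emph{Reduction to a step.} Let
\[
\varphi(u)=\psi\big(e^{u-y}f(u)/f(t)\big)\qquad\text{and}\qquad x_v'=\frac{\bar N(n_v)}{q\bar N(n)}.
\]
By (\ref{psi}), $\varphi$ is a step of level $y$ and height $-\ii\xi$, with $A$ independent of $n$. The corresponding functional is $K_n=\sum_vN^{(v)}\psi(x'_v)$. We claim that
\begin{equation}\label{replace}
\sum_vN^{(v)}|\psi(x_v)-\psi(x_v')|=\op(n).
\end{equation}
First apply (\ref{heq}) and Lemma \ref{Lren} (ii) to the step $(2-|u-j|)^+$, which has level $j$ and height $0$. This gives
\begin{equation}\label{occ}
\E\sum_vn_v\one_{\{j\le\ln n_v<j+1\}}\le Cn,\qquad j\ge0.
\end{equation}
Fix $\eta\in(0,1/2)$. By Proposition \ref{P1}, the event $\mathcal E=\{|N_n/\bar N(n)-1|\le\eta\}$ has probability tending to $1$. On $\mathcal E$, the ratio $\theta_v=x_v/x_v'$ satisfies
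\[
1/C\le\theta_v\le CN^{(v)}/n_v\qquad\text{and}\qquad|\theta_v-1|\le2|N^{(v)}/\bar N(n_v)-1|+2\eta.
\]
On this event, (\ref{psi}) gives $|\psi(x_v)-\psi(x_v')|\le C\min(\theta_vx_v',1/x_v',|\theta_v-1|)$. Write $\nu(k)=\Var(N_k)^{1/2}/k$, which tends to $0$. The expectation on $\mathcal E$ of the sum in (\ref{replace}) is then at most
\[
C\,\E\sum_vn_v\min\big(e^{-|\ln n_v-y|},\nu(n_v)+\eta\big)\le Cn\sum_{j\in\Z}\min(e^{-|j|},\eta)+o(n),
\]
by (\ref{occ}) and because $y\to\infty$. Letting $\eta\to0$ proves (\ref{replace}).

By (\ref{replace}) and Lemma \ref{LQ}, the exponent in (\ref{cf}) equals
\[
D_\varphi(n)+\frac{Q_n}{N_n}+\ii\xi D_{\varphi_0}(n)+\op(1)=D_{\varphi_1}(n)+\op(1),\qquad\text{where}\quad\varphi_1\coloneqq\varphi+\ii\xi\varphi_0.
\]

\emph{The limit.} We have $|\varphi_1(u)|\le Ce^{-|u-y|}$, and (\ref{heq}) gives
\[
D_{\varphi_1}(n)=\int_{[0,t]}\varphi_1(t-u)\frac{f(t-u)}{f(t)}\,U(\dd u)+o(1).
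\]
For fixed $B$, the range $|t-u-y|>B$ contributes $O(e^{-B})$. In the remaining range, $f(t-u)/f(t)\to1$ uniformly on the support of $U$, because $t-u\ge y-B$ and $\alpha(t-u)=\alpha(t)$. Therefore, by (\ref{KRT}),
\[
D_{\varphi_1}(n)=U*z(t-y)+o(1)=\pi_z(\ln(1/q))+o(1),\qquad\text{where}\quad z(\ln x)=\frac{e^{\ii\xi x}-1-\ii\xi\min(x,1)}x.
\]
If $d>0$, then $\pi_z$ is continuous and $d$-periodic, and $\pi_z(d\varrho)$ is the characteristic exponent of $Z_\varrho$. If $d=0$, then the standard integral for $1$-stable laws gives
\[
\pi_z=\frac1\mu\int_0^\infty\frac{e^{\ii\xi x}-1-\ii\xi\min(x,1)}{x^2}\,\dd x=\frac1\mu\Big(-\frac\pi2|\xi|-\ii\xi\ln|\xi|-\ii\gamma\xi\Big).
\]
This is the characteristic exponent of $\mu^{-1}(Z-\ln\mu-\gamma)$. We have proved the conditional convergence, and the unconditional one follows by taking expectations.
\end{proof}

\section{Proof of Theorem \ref{T2} and Theorem \ref{T3}}\label{secT23}

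When $d=0$, the function $r$ is Lipschitz on $[0,\infty)$. Bounds on $r$ at the points $t=\ln n$ therefore extend to all $t\ge0$, with an error $O(e^{-t})$. We use this without further mention.

\begin{proof}[Proof of Theorem \ref{T2}]
If $d>0$, then $f(t)=\sum_kU(\{kd\})g(t-kd)$, so Kendall's theorem and Lemma \ref{Lg} give $r^*(t)=O(e^{-\kappa t})$. Thus Condition \ref{C2} implies $\sum_j\omega_j<\infty$ in both cases. By (\ref{ellapprox}), $\ell_n=\ell(q)+o(1)$ in the whole regime (\ref{regime}).

For each fixed $k$, we have $(\bar N(k)-\bar M(k))/q\to\bar\Upsilon(k)$ as $q\to0$. Hence $R_q$ converges locally uniformly to
\[
R_0(t)\coloneqq\mu^{-1}tf(t)-e^{-t}\bar\Upsilon(e^t)\one_{\{t\ge0\}}.
\]
Consequently $z^q\coloneqq R_q-F_q*R_q$ converges locally uniformly to $z^0\coloneqq R_0-F*R_0$, which is a.e.\ continuous. By Lemma \ref{LR}, all these functions are dominated by $C\omega_{\lfloor t\rfloor}$. So $z^0$ is directly Riemann integrable and $\sum_j\sup_{[j,j+1)}|z^q-z^0|\to0$. Lemma \ref{Lren} (ii) and (iii) show that $R_q=U_q*z^q\to U*z^0=R_0$ uniformly on $\R$.

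Set $\varpi=-\pi_{z^0}/\alpha$. By (\ref{KRT}), $R_0(t)/f(t)=-\varpi(t)+o(1)$, which is the expansion of the path length. By (\ref{ratios}),
\[
\lambda_n=n^{-\chi}\big(1-q\varpi(\ln n)+o(q)\big).
\]
Since $q\ell_n=O(q\ln(1/q))\to0$, the result follows from Theorem \ref{T1} and (\ref{ellq}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $t=\ln n$, so that $q=c/t$ and $\ell_n=O(\ln t)$. Theorem \ref{T1}, applied along subsequences if $d>0$, gives
\begin{equation}\label{GN}
G_n=\lambda_n(1+q\ell_n)N_n+\Op(n/t).
\end{equation}
Hence $G_n-\E[G_n]=\lambda_n(N_n-\E[N_n])+\Op(n\ln t/t)$. The first claim follows from Proposition \ref{P1}.

Let $d=0$, and suppose that $(\Delta_n)$ is tight. By (\ref{ellq}), (\ref{chi}) and (\ref{ratios}),
\begin{equation}\label{factor}
\lambda_n(1+q\ell_n)=e^{-c/\mu}\Big(1+\frac{c\ln t}{\mu t}\Big)+O\Big(\frac{1+|R_q(t)|}t\Big).
\end{equation}
Together with (\ref{GN}), tightness implies $t(N_n/n-\alpha)=\Op(1+|R_q(t)|)$. On the other hand, (\ref{var2}) gives $t(N_n/n-f(t))=\Op(1+\sqrt t\,r^*(t/4))$. The difference of these two variables is the deterministic number $tr(t)$. By Lemma \ref{LR}, we obtain
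\[
t|r(t)|\le C\Big(1+\sum_{j\le t}\omega_j+\sqrt t\,r^*(t/4)\Big).
\]
We use this inequality three times. Its right-hand side is $O(\sqrt t)$, so $r(t)=O(t^{-1/2})$. The right-hand side is then $O(\ln t)$, so $r(t)=O(\ln t/t)$. The right-hand side is then bounded, so $r(t)=O(1/t)$.

Conversely, suppose that $r(t)=O(1/t)$. Then Condition \ref{C2} holds, and $N_n/n=f(t)+\op(1/t)$ by (\ref{var2}). Therefore
\[
\Delta_n=\alpha\Big[\Big(\frac{G_n}{N_n}-e^{-c/\mu}\Big)t-\frac c\mu e^{-c/\mu}\ln t\Big]+e^{-c/\mu}\,t\,r(t)+\op(1).
\]
By Theorem \ref{T2} and (\ref{chi}), the first term converges in distribution to the limit stated in (ii). This completes the proof of (i). It also shows that $(\Delta_n)$ converges in distribution if and only if $tr(t)$ has a finite limit. Such a limit must be $0$, because (\ref{U2}) gives
\[
\int_0^tr(u)\,\dd u=\int_0^tg(u)\,U([0,t-u])\,\dd u-\alpha t=O(1).\qedhere
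\]
\end{proof}

\section{Proof of Theorem \ref{T4}}\label{secT4}

We use the standard Poissonization of tries; see for instance \cite{Ja12}. Give each ball an infinite path, chosen according to the split vectors. The trie has one leaf for each ball, and its internal vertices are those lying on at least two paths. Put
\[
\vartheta(u)\coloneqq e^{-u}\,\P(\mathrm{Poisson}(e^u)\ge2)\qquad\text{and}\qquad\tilde f\coloneqq U*\vartheta.
\]
With a $\mathrm{Poisson}(e^t)$ number of balls, the expected number of vertices is $e^t(1+\tilde f(t))$. Since $\bar N$ is Lipschitz,
\begin{equation}\label{poi}
|f(t)-1-\tilde f(t)|\le Ce^{-t/2},\qquad t\in\R.
\end{equation}
We have $|\vartheta(u)|+|\vartheta'(u)|\le3e^{-|u|}$. Hence $\tilde f$ is Lipschitz and $\tilde f(t)\le C\min(1,e^t)$. By (\ref{Ubound}), the constant depends only on an upper bound for $\E[e^{-X}]$ that is smaller than $1$. Moreover, $F^{*k}*\vartheta(t)\le e^t\,\E[e^{-X}]^k$, so for fixed $t$ the value $\tilde f(t)$ is continuous under weak convergence of $F$. Finally, an integration by parts gives
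\begin{equation}\label{mellin}
\hat\vartheta(z)\coloneqq\int_\R e^{-zu}\vartheta(u)\,\dd u=\frac{\Gamma(1-z)}{1+z}\ne0,\qquad|\operatorname{Re}z|<1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T4} (i)]
Slow convergence for nearly lattice tries is known from \cite{FRV}. We give a short argument for what we need. The trie is lattice exactly when $\ln x/\ln(1-x)$ is rational, which happens for a countable dense set of $x$. For such $x$, the periodic function $\pi_\vartheta$ has the non-zero Fourier coefficient $\mu^{-1}\hat\vartheta(2\pi\ii/d)$, so $\tilde f$ does not converge. The open sets
\[
\{x:\ t|\tilde f(t)-1/\mu|>k\text{ for some }t\ge k\},\qquad k\ge1,
\]
are therefore dense. For a non-lattice $x$ in their intersection, (\ref{KRT}), (\ref{poi}) and (\ref{mellin}) show that $\alpha=1+1/\mu$ and that $tr(t)$ is unbounded. We conclude by Theorem \ref{T3} (i).
\end{proof}

For (ii), replace $\epsilon_n$ by the larger sequence $\max_{k\le n}(k/n)^{1/4}\max(\epsilon_k,1/\ln(k+2))$, which is still $o(1/\sqrt{\ln n})$. We may thus assume that $\epsilon_n\ge1/\ln(n+2)$ and that $n^{1/4}\epsilon_n$ is non-decreasing.

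Let $\mathcal S$ be the set of probability vectors $A=(A_i)_{i\ge1}$ with $\max_iA_i<1$ and $\sum_i\sqrt{A_i}<\infty$, equipped with the metric $\sum_i|\sqrt{A_i}-\sqrt{A_i'}|$. The space $\mathcal S^2$ is an open subset of a complete metric space, so Baire's theorem applies to it. For $(A,B)\in\mathcal S^2$, consider the trie whose split vector is $A$ or $B$ with probability $1/2$ each. It satisfies Condition \ref{C1} with $\delta=1/2$. The effect of the choice made at the root is measured by
\[
J(t)\coloneqq\sum_iA_i\tilde f(t+\ln A_i)-\sum_iB_i\tilde f(t+\ln B_i).
\]

\begin{lemma}\label{LJ}
There is $(A,B)\in\mathcal S^2$ such that $\limsup_{n\to\infty}|J(\ln n)|/\epsilon_n=\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal O_k$ be the open set of pairs for which $|J(t)|>k\epsilon_{\lfloor e^t\rfloor}$ for some $t\ge k$. Since $J$ is Lipschitz, it suffices to show that each $\mathcal O_k$ is dense.

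Suppose that an open ball $\mathcal B$ does not meet $\mathcal O_k$. After shrinking it, we have $|J(t)|\le C\min(1,e^t)$ and $\sum_i(\sqrt{A_i}+\sqrt{B_i})\le C$ on $\mathcal B$. Also $J(t)=o(t^{-1/2})$ uniformly on $\mathcal B$. Hence the transform $\hat J(z)=\int_\R e^{-zt}J(t)\,\dd t$ satisfies
\begin{equation}\label{Jsmall}
\sup_{\mathcal B}\ \sup_{\operatorname{Re}z=\eta^2}|\hat J(z)|=o(1/\eta),\qquad\text{as }\eta\downarrow0.
\end{equation}

We claim that there is $a>0$ such that, for every $\eta$, the ball $\mathcal B$ contains a pair whose non-zero entries satisfy $\ln A_i\in\eta+a\Z$ and $\ln B_i\in-\eta+a\Z$. Start from the center of $\mathcal B$. In each of the two vectors, round the first $m$ entries down to the required grid and delete the others. The missing mass $R$ is at most $a$ plus the deleted mass. Fill the coordinates $m+1,m+2,\dots$ in turn, each time with the largest grid value not exceeding the mass that is still missing. For $a\le1/4$, each step divides the missing mass by at least $4$. The square roots of the new entries thus sum to at most $2\sqrt R$. Taking $m$ large and $a$ small proves the claim.

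For this pair, put $\theta=2\pi/a$ and $z=\eta^2+\ii\theta$. The entropies of $A$ and $B$ are bounded on $\mathcal B$, so
\[
\sum_iA_i^{1+z}=e^{\ii\theta\eta}+O(\eta^2)\qquad\text{and}\qquad\sum_iB_i^{1+z}=e^{-\ii\theta\eta}+O(\eta^2).
\]
By the convolution structure of $J$,
\[
\hat J(z)=\hat\vartheta(z)\,\frac{\sum_iA_i^{1+z}-\sum_iB_i^{1+z}}{1-\frac12\sum_iA_i^{1+z}-\frac12\sum_iB_i^{1+z}}.
\]
As $\eta\downarrow0$, the numerator is asymptotic to $2\ii\theta\eta$, the denominator is $O(\eta^2)$, and $\hat\vartheta(z)\to\hat\vartheta(\ii\theta)\ne0$. This contradicts (\ref{Jsmall}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4} (ii)]
Take the pair given by Lemma \ref{LJ}. By (\ref{poi}), $|J(t)|\le2\nabla f(t)+Ce^{-t/2}$. In the lattice case this would decay exponentially, by Kendall's theorem and (\ref{gradf}). Hence $d=0$.

Let $n\to\infty$ along the record times of the sequence $|J(\ln n)|/\epsilon_n$. Since $n^{1/4}\epsilon_n$ is non-decreasing, $(k/n)^{1/2}J(\ln k)^2\le J(\ln n)^2$ for all $k\le n$. By (\ref{poi}), $\tau(k)\le J(\ln k)^2+Ck^{-1/2}$. Hence (\ref{var1}) shows that the centered variables
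\[
N_n^*\coloneqq\frac{N_n-\E[N_n]}{n|J(\ln n)|}
\]
are bounded in $L^2$. On the other hand, Lemma \ref{Ltree} and (\ref{poi}) give
\[
\E[N_n\mid\mathcal V_\emptyset=A]-\E[N_n\mid\mathcal V_\emptyset=B]=nJ(\ln n)+O(\sqrt n),
\]
and therefore $\E|N_n^*|\ge1/2+o(1)$.

Suppose that $(G_n-c_n)/(n\epsilon_n)$ is tight. The deterministic factor in (\ref{GN}) tends to $e^{-c/\mu}$, by (\ref{factor}) and Lemma \ref{LR}. So $(N_n-c_n')/(n\epsilon_n)$ is tight for some constants $c_n'$. Along the record times, $N_n^*-c_n''\to0$ in probability for some constants $c_n''$. As the $N_n^*$ are centered and bounded in $L^2$, this forces $c_n''\to0$ and $\E|N_n^*|\to0$, a contradiction.
\end{proof}

\appendix

\section{Proof of Lemma \ref{Ltree}}\label{appA}

Parts (i) and (ii) are trivial for $n\le s$. For $n>s$, write $n_i=s_1+B_i$, where $(B_i)$ is multinomial with $m=n-s_0-bs_1$ trials.

(i) Let $\rho_0=\E\sum_iV_i^2$, so that $1/b\le\rho_0<1$. Then
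\[
\E\sum_in_i(n_i-1)=\rho_0m(m-1)+2s_1m+bs_1(s_1-1)\le\rho_0(m+bs_1)(m+bs_1-1)\le\rho_0n(n-1).
\]
Since $n\ge2$, we get $\E\sum_in_i^2\le\rho^2n^2$ with $\rho^2=(1+\rho_0)/2$. The Cauchy--Schwarz inequality gives $\E\sum_in_i^{3/2}\le\rho n^{3/2}$. Iteration proves the claim for $a=3/2$, and the general case follows from $n_v\le n$.

(ii) We have $|n_i-nV_i|\le s_1+(n-m)V_i+|B_i-mV_i|$ and
\[
\E\big[|B_i-mV_i|\bigm|\mathcal V\big]\le2\min\big(nV_i,\sqrt{nV_i}\big)\le2(nV_i)^{1-\delta}.
\]
Moreover, $|nV_i-x_i|\le V_i+(xV_i)^{1-\delta}$. It remains to sum over $i$ and use Condition \ref{C1}.

(iii) A vertex holds at most $s$ balls, so $N_n\ge n/s$. Let $H_n$ be the height of $T_n$. By (i), $\P(H_n\ge k)\le\rho^kn^{3/2}$. Hence $\|H_n+1\|_j\le C_j\ln(n+1)$ for every $j\ge1$. Note also that $N^{(v)}\le n_v(H_n+1)$.

For $k\le n$, pass from $T_{k-1}$ to $T_k$ by inserting a ball as in Section \ref{secmodel}. Let $N'$ be the size of the new sub-tree at $u$. This sub-tree has at most $s+1$ balls, so each moment of $N'$ is bounded. The weights $w(n_v)$ do not change outside it. Hence $N$ and $M$ change by at most $s+N'$, and $N-M=\sum_v(1-p^{|v|})w(n_v)$ changes by at most $qH_k(s+N')$.

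In $K$, the term of each of the at most $H_k$ strict ancestors $v$ of $u$ changes by at most
\[
B(s+N')+BN^{(v)}/n_v\le B(s+N'+H_k+1).
\]
The terms in the sub-tree at $u$ change by at most $Bs+BN'(H_k+1)$ in total, and no other term changes. Taking expectations and using the Cauchy--Schwarz inequality gives the Lipschitz bounds. Summing the increments of $N$ gives $\|N_n\|_2\le Cn$.\qed

\section{Proof of Lemma \ref{Lren}}\label{appB}

Let $S_k=X_1+\dots+X_k$ be a random walk with step law $F_q$. We have $F\le2F_q$ and $\E[e^{\delta X_1/2}]\le\E[e^{\delta X}]$. By the strong Markov property, for all $x\in\R$,
\begin{equation}\label{Ubound}
U_q([x,x+1])\le U_q([0,1])\le\frac e{1-\E[e^{-X_1}]}\le\frac{2e}{1-\E[e^{-X}]}.
\end{equation}

(i) Let $m=\lceil\kappa_0t\rceil$, where $\kappa_0>0$ is so small that Chernoff's bound gives $\P(S_m>t/2)\le Ce^{-\kappa t}$. Put
\[
P=h(t-S_m)\qquad\text{and}\qquad P'=\sum_{k<m}z(t-S_k).
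\]
The process $h(t-S_k)+\sum_{j<k}z(t-S_j)$ is a martingale. Hence
\[
h(t-X_1)-h(t)+z(t)=\E[P+P'\mid X_1]-\E[P+P'].
\]
The variables $\E[P\mid X_j]-\E[P]$, $1\le j\le m$, are the projections of $P$ on mutually orthogonal subspaces of $L^2$. They have the same norm, since $P$ is symmetric in $X_1,\dots,X_m$. By Bessel's inequality, this norm is at most $m^{-1/2}\|P\|_2$. Therefore
\[
\|h(t-X_1)-h(t)\|_2\le m^{-1/2}\|P\|_2+\|P'\|_2+|z(t)|.
\]
On $\{S_m\le t/2\}$, all arguments of $h$ and $z$ in $P$ and $P'$ lie in $[t/2,t]$. On the complement, $|P|+|P'|\le(2m+1)\sup|h|$. The claim follows from $F\le2F_q$.

(ii) Iterating $h=z+F_q*h$ gives $h=U_q*z$, because $S_k\to\infty$. By linearity and translation, it suffices to consider a function $z$ supported in $[0,1)$ with $|z|\le1$. Then $|h|\le C$ by (\ref{Ubound}), and both $h$ and $\nabla h$ vanish on $(-\infty,0)$. For $t\ge2$, part (i) gives $\nabla h(t)\le Ct^{-1/2}$.

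(iii) Here constants may depend on $z$. Let $h_q=U_q*z$ and $h=U*z$, which are bounded by (ii), and fix $T>1$. We have
\[
(h_q-h)-F_q*(h_q-h)=(F_q-F)*h=O(q),
\]
so (ii) gives $|h_q-h|\le CqT$ on $(-\infty,T]$. For $t>T$, let $\nu$ be the first $k$ with $t-S_k\le T$. By (\ref{Ubound}),
\[
\big|h_q(t)-\E[h_q(t-S_\nu)]\big|\le C\sum_{j\ge T-1}z_j,\qquad\P(t-S_\nu<T/2)\le C\sum_{j\ge0}\P(X_1>T/2+j)\le Ce^{-\kappa T}.
\]
Since $\pi_z(t-S_\nu)=\pi_z(t)$, we obtain
\[
\sup_{t>T}|h_q(t)-\pi_z(t)|\le CqT+C\sum_{j\ge T-1}z_j+Ce^{-\kappa T}+\sup_{u\ge T/2}|h(u)-\pi_z(u)|.
\]
Let $q\to0$ and then $T\to\infty$. By (\ref{KRT}), $\sup_\R|h_q-h|\to0$.\qed

\end{document}
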